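\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amscd,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\qed}{\hfill{\rule{7pt}{7pt}}\medskip}
\newcommand{\F}{{\cal F}}
\newcommand{\G}{{\cal G}}
\newcommand{\K}{{\cal K}}
\newcommand{\N}{{\cal N}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{A short proof of the Abbes--Saito formula\\
for the characteristic class of an $\ell$-adic sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abbes and Saito expressed the characteristic class of a smooth $\ell$-adic sheaf, extended by zero, in terms of the Swan class of Kato and Saito, provided that the sheaf is potentially of Kummer type. We give a short proof of their formula, which also removes this hypothesis. We show that the characteristic class is a finite linear combination of traces of elements of the fundamental group, with coefficients independent of the sheaf. Sheaves with finite monodromy then determine the coefficients.
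\end{abstract}

Let $X$ be a separated scheme of finite type over a perfect field of characteristic exponent $p$, and let $j\colon U\to X$ be the inclusion of a smooth open subscheme. Let $E$ be a finite extension of ${\mathbb Q}_\ell$, where $\ell\neq p$, and let $\F$ be a smooth $E$-sheaf on $U$. The main formula of Abbes and Saito, \cite{AS} Theorem 3.3.1, is the equality
$$C(j_!\F)={\rm rank}\,\F\cdot C(j_!E)-{\rm Sw}^{\rm naive}\F$$
in $H^0(X,\K_X)$. It relates the characteristic class to the naive Swan class of \cite{KS}. Their theorem also contains a formula for each automorphism $\sigma\neq1$ of a Galois covering $V\to U$ that trivializes the reduction of $\F$. It assumes that $\F$ is potentially of Kummer type. Roughly, this means that, on a single model of some covering, all the torsion quotients of $\F$ are locally trivialized by extracting roots of finitely many functions. In Theorem \ref{main} below, we prove both formulas for every $\F$.

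The proof in \cite{AS} takes place on the log product of an alteration. Both arguments of the Verdier pairing, the identity and the correspondence defined by $\sigma$, are extended to the log product as cohomology classes. The Kummer hypothesis serves to extend the second one and to compute its trace on the boundary. Tsushima \cite{Ts} proves a localized version of the formula by developing this method, assuming strong resolution of singularities. More recently, the characteristic class has been computed from the characteristic cycle \cite{YZ}, \cite{SXY}. Comparing the latter with the Swan class is a separate problem (see \cite{UYZ} \S6), and we do not use these results.

We keep the log product and change the argument in two places.

First, we extend only the identity as a cohomology class. We regard the correspondence as a cycle equipped with a trace map, and this map extends automatically to the normalization of the closure of the cycle. The result is a formula
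$$C_\sigma(\F)=\sum_\tau \Tr(\tau\colon\F)\cdot\mu(\tau)$$
for the class attached to $\sigma$. Here $\tau$ runs through finitely many conjugacy classes, and neither these classes nor the coefficients $\mu(\tau)$ depend on $\F$.

Second, we do not compute the classes $\tau$. Characters of finite quotients separate conjugacy classes, so $\mu$ is independent of the alteration. We may therefore choose a different alteration for each finite quotient of the monodromy group. It follows that only elements of $p$-power order contribute, and their traces are Brauer traces.

In this way we dispense with the study of sheaves of Kummer type in \cite{AS} \S3.1 and with the transport of the Verdier pairing through a blow-up in Propositions 1.3.3 and 2.1.12 there. Nor do we need the compatibility of the characteristic class with pull-back or with push-forward. Beyond the standard formalism of \'etale cohomology and cycle classes, we use only de Jong's theorem and Abhyankar's lemma, both of which are also used in \cite{AS}.

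Three auxiliary lemmas are variants of known results, and we include their proofs. Lemma \ref{van} goes back to Faltings \cite{Fa} and Pink \cite{Pi}; compare \cite{KS} \S2.2 and \cite{AS} Lemma 2.2.4. Lemma \ref{id} is an easy case of \cite{AS} Proposition 3.1.4, and such extensions of the identity are used systematically in \cite{Sa}. Lemma \ref{wild} is due to Kato and Saito, \cite{KS} \S3.3. For Euler characteristics, the principle that only elements of $p$-power order matter is due to Deligne \cite{Il}. We do not discuss the results of \cite{AS} \S\S4--5 on sheaves of rank one and on localization.

Section 1 recalls the definitions. Section 2 establishes the formula with traces, and Section 3 deduces the theorem.

\bigskip
\noindent{\bf\Large Notation}
\smallskip

We fix a perfect field $k$ of characteristic exponent $p$ and a prime $\ell\ne p$. Apart from strict localizations, all schemes are separated and of finite type over $k$. We omit the direct image by a closed immersion from the notation. The symbol $j_*$ is the underived direct image.

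Let $O$ be the ring of integers of a finite extension $E$ of ${\mathbb Q}_\ell$, and let $\Lambda$ be one of the rings $O/\ell^n$. We write $\K_X=Ra^!\Lambda$, where $a$ is the structure map of $X$. As in \cite{AS}, the group $H^0(X,\K_X)$ with coefficients in $E$, and the classes in it, are obtained by taking the limit over $n$ and inverting $\ell$. This group is the scalar extension to $E$ of the one for ${\mathbb Q}_\ell$. A smooth $E$-sheaf $\F$ is given with a lattice, whose reduction modulo the maximal ideal is denoted by $\overline\F$.

Galois coverings are finite, \'etale and connected. If $V\to U$ is a Galois covering with group $G$, a loop in $U$ whose lift joins $v$ to $\sigma(v)$ has image $\sigma$ in $G$. If $\overline\F$ is constant on $V$, this loop acts on $\overline M=\Gamma(V,\overline\F)$ by $\sigma^*$. The Brauer trace $\Tr^{Br}(\sigma\colon\overline M)$ is the sum of the Teichm\"uller lifts of the eigenvalues of this action.

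\section{Preliminaries}

\subsection{Review on the characteristic class}

A $d$-cycle $\xi$ on a scheme $S$ has a class $[\xi]\colon\Lambda_S(d)[2d]\to\K_S$, compatible with rational equivalence and proper push-forward. If $S$ is closed in a smooth scheme $M$ of dimension $d+c$, this is an element of $H^{2c}_S(M,\Lambda(c))$. For a morphism $h\colon M'\to M$ of smooth schemes, we have
\begin{equation}
h^*[\xi]=[h^!\xi]
\label{cyc}
\end{equation}
in cohomology with support in $h^{-1}(S)$, where $h^!$ is the refined Gysin map (\cite{KS} Lemma 2.1.2). For $0$-cycles we omit the brackets.

Let $j\colon V\to Y$ be an open immersion, with $V$ smooth of dimension $d$, and let $\F$ be a smooth sheaf of free $\Lambda$-modules on $V$. Consider
$$\G={\cal H}om({\rm pr}_1^*\F,{\rm pr}_2^*\F),\qquad
{\cal H}=R{\cal H}om({\rm pr}_1^*j_!\F,R{\rm pr}_2^!j_!\F)$$
on $V\times V$ and on $Y\times Y$. The restriction of ${\cal H}$ to $V\times V$ is $\G(d)[2d]$. An element of
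$$H^0_{\Delta_Y}(Y\times Y,{\cal H})={\rm End}(j_!\F)={\rm End}(\F)$$
is determined by its restriction to $V\times V$. The identity $1$ restricts to $[\Delta_V]\cup{\rm id}$.

Let $\sigma$ be an automorphism of $V$ and let $\gamma\colon\sigma^*\F\to\F$ be a morphism. Let $\Gamma=\Gamma_\sigma$ be the image of $(1,\sigma)\colon V\to V\times V$, let $\overline\Gamma$ be its closure in $Y\times Y$, and put $Y^\sigma=\overline\Gamma\cap\Delta_Y$. Since ${\rm pr}_2\colon\Gamma\to V$ is proper, we have $\overline\Gamma\cap(Y\times V)=\Gamma$. Hence the cohomological correspondence $[\Gamma]\cup\gamma$ extends uniquely to a cohomological correspondence of $j_!\F$ on $\overline\Gamma$.

The characteristic class $C(j_!\F,\overline\Gamma,\gamma)$ is by definition the Verdier pairing (\cite{SGA5} III 4.2) of this extension with $1$. As both supports are closed in $Y\times Y$, the pairing is a cup product. In other words, cup product with the extension is a morphism $u\colon{\cal H}\to\K_{\overline\Gamma}$, and
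\begin{equation}
C(j_!\F,\overline\Gamma,\gamma)=u(1)\in
H^0_{\Delta_Y}(Y\times Y,\K_{\overline\Gamma})=H^0(Y^\sigma,\K_{Y^\sigma}).
\label{def}
\end{equation}
We will use only the restriction of $u$ to $V\times V$. It is the composition
\begin{equation}
\begin{CD}
\G(d)[2d]@>{\Tr}>>\Lambda_\Gamma(d)[2d]@>{[\Gamma]}>>\K_\Gamma,
\end{CD}
\label{u}
\end{equation}
where $\Tr$ sends a section $x$ to the trace of $\gamma\circ x|_\Gamma$. When $\sigma$ and $\gamma$ are identities, (\ref{def}) is the class $C(j_!\F)\in H^0(Y,\K_Y)$.

\begin{lm}\label{ext}
Let ${\cal B}$ be a complex on $Y\times Y$ that vanishes on $Y\times(Y\setminus V)$. Every morphism from ${\cal B}$ to ${\cal H}$, or to $\K_{\overline\Gamma}$, given over $V\times V$ extends uniquely to $Y\times Y$.
\end{lm}

{\it Proof.}
By adjunction, ${\cal H}=R(j\times1)_*({\cal H}|_{V\times Y})$. Since ${\cal B}|_{V\times Y}$ is extended by zero from $V\times V$, the first case follows. The second holds because ${\cal B}|_{\overline\Gamma}$ is extended by zero from $\Gamma$.
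\qed

\subsection{Review on the log product and the Swan class}\label{ssSw}

For the rest of the paper we fix a cartesian diagram
\begin{equation}
\begin{CD}
V@>{j_V}>>Y\\
@VfVV @VV{\bar f}V\\
U@>j>>X.
\end{CD}
\label{XY}
\end{equation}
Here $j$ is an open immersion, $U$ is smooth and connected of dimension $d$, the map $\bar f$ is proper, and $f$ is a Galois covering with group $G$. For a smooth sheaf $\F$ on $U$ and $\sigma\in G$, let $\sigma^*\colon\sigma^*\F_V\to\F_V$ be the canonical map on the pull-back $\F_V$. We abbreviate
$$C_\sigma(\F)=C(j_{V!}\F_V,\overline{\Gamma_\sigma},\sigma^*).$$

We call a proper morphism $\bar g\colon Z\to Y$ an {\it admissible alteration} if it has the following properties.
\begin{enumerate}
\item[(A1)] $Z$ is smooth and connected of dimension $d$, the open subscheme $W=\bar g^{-1}(V)$ is the complement of a divisor $D=\bigcup_{i\in I}D_i$ with simple normal crossings, and $g\colon W\to V$ is surjective.
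\item[(A2)] $Z\to X$ factors through a proper morphism $X'\to X$ that is an isomorphism over $U$, such that $U$ is the complement of an effective Cartier divisor $B\subset X'$.
\end{enumerate}
De Jong's theorem (\cite{dJ} Theorem 4.1) says that every integral scheme has a smooth alteration in which the inverse image of a given nowhere dense closed subset is a divisor with simple normal crossings. Applying it after blowing up $X\setminus U$, we see that admissible alterations exist. They can be chosen to factor through any integral proper $Y$-scheme whose part over $V$ is finite and surjective over $V$.

We recall the log product from \cite{KS} \S1.1. Let $\pi\colon P\to Z\times Z$ be the fiber product of the blow-ups at the $D_i\times D_i$, and let $p_1,p_2\colon P\to Z$ be the projections. We have
\begin{equation}
p_1^*D_i=D_i^{(1)}+\Theta_i,\qquad p_2^*D_i=D_i^{(2)}+\Theta_i,
\label{div}
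\end{equation}
where $\Theta_i$ is the exceptional divisor and $D_i^{(1)},D_i^{(2)}$ are the proper transforms. Let $D^{(1)}$ and $D^{(2)}$ be the unions of these proper transforms over $i$. The log product is $T=P\setminus(D^{(1)}\cup D^{(2)})$.

Both projections $T\to Z$ are smooth, and the inverse image of $W$ under either of them is $W\times W$. The diagonal lifts to a closed immersion $\delta\colon Z\to P$ with image in $T$, by which we regard $Z$ as a subscheme of $T$. If $t_i$ is a local equation of $D_i$, then $p_2^*t_i/p_1^*t_i$ is a unit on $T$, equal to $1$ on $Z$.

For $\sigma\in G$, choose a $d$-cycle $\xi_\sigma$ on $(g\times g)^{-1}(\Gamma_\sigma)$ representing $(g\times g)^!\Gamma_\sigma$, and let $\tilde\xi_\sigma$ be its closure in $T$. Kato and Saito define
$$s_{V/U}(\sigma)=-\frac1{[W:V]}\,\bar g_*\delta^!\tilde\xi_\sigma\quad(\sigma\ne1),
\qquad s_{V/U}(1)=-\sum_{\sigma\neq1}s_{V/U}(\sigma)$$
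in $CH_0(Y\setminus V)_{\mathbb Q}$. These classes do not depend on the choices (\cite{KS} \S3.2). If $\F$ is a smooth $E$-sheaf on $U$ such that $\overline\F$ is constant on $V$, its naive Swan class is
$${\rm Sw}^{\rm naive}\F=\frac1{|G|}\sum_{\sigma\in G_{(p)}}
\Tr^{Br}(\sigma\colon\overline M)\cdot\bar f_*s_{V/U}(\sigma),$$
where $G_{(p)}$ is the set of elements of $p$-power order.

\section{Characteristic class and traces of loops}

We fix an admissible alteration $Z$. Let $\F$ be a smooth sheaf of free $\Lambda$-modules on $U$ on which $\pi_1(W)$ acts through an $\ell$-group. We use the notation $\G$ and ${\cal H}$ of \S1.1 for $\F_V$, and we put
$$\G_W=(g\times g)^*\G,\qquad\widetilde\G=\tilde j_*\G_W,$$
where $\tilde j\colon W\times W\to T$ is the inclusion.

\subsection{Two lemmas on the log product}

Let $\iota\colon T\to P\setminus D^{(1)}$ and $\kappa\colon P\setminus D^{(1)}\to P$ be the inclusions. For a complex $\N$ on $T$, put $\N^\flat=R\kappa_*\iota_!\N$.

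\begin{lm}\label{van}
For $\N=\widetilde\G$, the complex $\N^\flat$ vanishes on $D^{(2)}$, and $R\pi_*\N^\flat$ vanishes on $Z\times D$.
\end{lm}

{\it Proof.}
We may assume that $k$ is algebraically closed, and we forget the $\Lambda$-module structures. For $J\subset I$, put $T_J=T\cap\bigcap_{i\in J}\Theta_i$. These closed subschemes define a stratification of $T$. Call a constructible sheaf of abelian $\ell$-groups on $T$ {\it unipotent} if, on each connected component of each stratum, it is a successive extension of copies of ${\mathbb F}_\ell$. Such sheaves are stable under kernels, cokernels and extensions. By purity, the sheaves $R^n\tilde j_*{\mathbb F}_\ell\simeq\bigoplus_{|J|=n}{\mathbb F}_{\ell,T_J}$ are unipotent. The sheaf $\G_W$ is a successive extension of copies of ${\mathbb F}_\ell$, since its monodromy is an $\ell$-group. Hence all the $R^n\tilde j_*\G_W$ are unipotent, and in particular so is $\widetilde\G$.

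The two vanishing properties are preserved by shifts, cones and direct summands. It is therefore enough to prove them for $\N={\mathbb F}_{\ell,T_J}$. On an open subset $Z_0\subset Z$ where each $D_i$ has an equation $t_i$, the map $Z_0\times{\mathbb G}_m^I\to{\mathbb A}^I$ given by $(z,v)\mapsto(v_it_i(z))_i$ is smooth. It pulls the coordinate hyperplanes back to the divisors defined by the $t_i$. By smooth base change, we may assume that $Z={\mathbb A}^I$. Then $P$, $T$ and $\N$ are products, and the K\"unneth formula for direct images over a field (\cite{SGA5} III 1.6) reduces us to $Z={\mathbb A}^1$ and $D=\{0\}$.

Now $P$ is the blow-up of the plane at the origin. The curves $D^{(1)}$ and $D^{(2)}$ are disjoint. This gives the first assertion, and also the second away from the origin. The two curves meet the exceptional line ${\mathbb P}^1$ transversally, say at $\infty$ and at $0$. For both possible $J$, the restriction of $\N^\flat$ to this line is thus the derived direct image from ${\mathbb A}^1$ of the kernel of ${\mathbb F}_\ell\to{\mathbb F}_{\ell,\{0\}}$. Its cohomology vanishes because ${\mathbb A}^1$ is acyclic. We conclude by proper base change.
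\qed

For a geometric point $z$ of $Z$, let $Z_z^\circ$ and $T_z^\circ$ be the inverse images of $W$ and of $W\times W$ in the strict localizations of $Z$ and of $T$ at $z$. They are connected.

\begin{lm}\label{id}
The identity of $\F_W$ extends to a section $e\in\Gamma(Z,\delta^*\widetilde\G)$.
\end{lm}

{\it Proof.}
Let $t_1,\dots,t_r$ be equations of the components of $D$ through $z$. By Abhyankar's lemma (\cite{SGA1} XIII \S5), the maximal pro-$\ell$ quotients of $\pi_1(Z_z^\circ)$ and of $\pi_1(T_z^\circ)$ are both ${\mathbb Z}_\ell(1)^r$. They are obtained by extracting roots of the $t_i$ and of the $p_1^*t_i$ respectively, so $\delta$ induces an isomorphism between them. Taking invariants, we find that $\Gamma(T_z^\circ,\G_W)\to\Gamma(Z_z^\circ,{\cal E}nd(\F_W))$ is bijective. Thus $\delta^*\widetilde\G$ is the direct image of ${\cal E}nd(\F_W)$ by $W\to Z$.
\qed

\subsection{A trace formula}\label{ssTr}

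Fix $\sigma\in G$ and write $\xi_\sigma=\sum m_\Sigma\Sigma$, with $\Sigma\subset W\times_UW$ integral. We attach to this cycle finitely many cohomology classes and loops, none of which involves $\F$.

Let $\nu\colon S\to P$ be the disjoint union of the normalizations of the closures of the $\Sigma$. Let $\xi_S$ be the $d$-cycle on $S$ with multiplicities $m_\Sigma$. The proper map $q=(\bar g\times\bar g)\circ\pi\colon P\to Y\times Y$ sends $\nu(S)$ into $\overline{\Gamma_\sigma}$. Let $S_\alpha$ $(\alpha\in A)$ be the connected components of $\nu^{-1}(Z)$. The cycle class $[Z]\in H^{2d}_Z(P,\Lambda(d))$ gives an element
$$\nu^*[Z]\cap[\xi_S]\in H^0_{\nu^{-1}(Z)}(S,\K_S)=\bigoplus_{\alpha\in A}H^0(S_\alpha,\K_{S_\alpha}).$$
Let $c_\alpha\in H^0(Y^\sigma,\K_{Y^\sigma})$ be the push-forward of its component of index $\alpha$. These classes are defined with coefficients in ${\mathbb Z}/\ell^n$, compatibly in $n$. By the projection formula and (\ref{cyc}),
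\begin{equation}
\sum_{\alpha\in A}c_\alpha=\bar g_*\delta^!\tilde\xi_\sigma.
\label{sum}
\end{equation}

For each $\alpha$, choose a geometric point $x$ of $S_\alpha$, with image $z$ in $Z$. Choose a geometric generic point $\eta$ of the strict localization of $S$ at $x$, and regard it also as a point of $T_z^\circ$. Finally, choose a path $\omega$ in $T_z^\circ$ from $\eta$ to a geometric point of $Z_z^\circ$. The paths $p_1(\omega)$ and $p_2(\omega)$ have the same end point, so
$$w_\alpha=p_2(\omega)^{-1}\circ p_1(\omega)$$
is a path in $W$ from $p_1(\eta)$ to $p_2(\eta)$. These two points have the same image in $U$. Hence $w_\alpha$ projects to a loop, which defines a conjugacy class $\tau_\alpha$ in $\pi_1(U)$. The construction has the following immediate property.
\begin{enumerate}
\item[(L)] Suppose that $W\to U$ factors through a map $g'\colon W\to V'$ to a Galois covering with group $G'$. If the component $\Sigma$ giving rise to $\alpha$ lies in $(g'\times g')^{-1}(\Gamma_{\sigma'})$, then $\tau_\alpha$ maps to the class of $\sigma'$ in $G'$.
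\end{enumerate}

\begin{pr}\label{trace}
In $H^0(Y^\sigma,\K_{Y^\sigma})$, we have
$$[W:V]\cdot C_\sigma(\F)=\sum_{\alpha\in A}\Tr(\tau_\alpha\colon\F)\cdot c_\alpha.$$
\end{pr}

{\it Proof.}
Put $\Gamma=\Gamma_\sigma$, $h=g\times g$ and ${\cal B}=Rq_*\widetilde\G^\flat(d)[2d]$. By Lemma \ref{van} and proper base change, ${\cal B}$ vanishes on $Y\times(Y\setminus V)$, so Lemma \ref{ext} applies to it. Its restriction to $V\times V$ is $Rh_*h^*\G(d)[2d]$. The class
$$[Z]\cup e\in H^{2d}_Z(T,\widetilde\G(d))=H^{2d}_Z(P,\widetilde\G^\flat(d))$$
defines an element $\theta\in H^0_{\Delta_Y}(Y\times Y,{\cal B})$. We will construct two morphisms ${\cal B}\to\K_{\overline\Gamma}$ that send $\theta$ to the two sides of the formula, and then check that they coincide.

{\it The left hand side.} The map $h$ is a proper morphism of smooth schemes of the same dimension. The push-forward $Rh_*\K_{W\times W}\to\K_{V\times V}$ therefore gives a map $Rh_*\Lambda\to\Lambda$, and hence a natural transformation
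$$\varepsilon\colon Rh_*h^*\N=Rh_*\Lambda\otimes^L\N\longrightarrow\N.$$
By Lemma \ref{ext}, the map $\varepsilon$ for $\N=\G(d)[2d]$ extends to $\varphi\colon{\cal B}\to{\cal H}$. The restriction of $\varphi(\theta)$ to $V\times V$ is
$$\varepsilon([\Delta_W]\cup h^*{\rm id})=h_*[\Delta_W]\cup{\rm id}=[W:V]\cdot[\Delta_V]\cup{\rm id}.$$
Thus $\varphi(\theta)=[W:V]\cdot1$, and $u\varphi(\theta)=[W:V]\cdot C_\sigma(\F)$ by (\ref{def}).

{\it The right hand side.} We first check, following \cite{KS} Proposition 1.1.6, that $\nu(S)\setminus T\subset D^{(2)}$. The pull-back to $Z$ of the divisor $B$ in (A2) is $\sum n_iD_i$, with every $n_i>0$. The two maps $S\to X'$ agree, since they agree on a dense open subscheme. By (\ref{div}), we obtain $\sum n_i\nu^*D_i^{(1)}=\sum n_i\nu^*D_i^{(2)}$. So $\nu^{-1}(D^{(1)})=\nu^{-1}(D^{(2)})$, as required.

It follows from Lemma \ref{van} that $\nu^*\widetilde\G^\flat$ is a sheaf, extended by zero from $\nu^{-1}(T)$. On the dense open subscheme $\nu^{-1}(W\times W)$, it has the map $\Tr$ of (\ref{u}) with values in $\Lambda$. Since $S$ is normal, $\Lambda_S$ is the direct image of its restriction to this open subscheme. Hence the map extends uniquely to
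$$\Tr_S\colon\nu^*\widetilde\G^\flat\longrightarrow\Lambda_S.$$
We define $\psi$ to be the composition
$$\begin{CD}
{\cal B}@>{\Tr_S}>>R(q\nu)_*\Lambda_S(d)[2d]@>{[\xi_S]}>>R(q\nu)_*\K_S@>>>\K_{\overline\Gamma}.
\end{CD}$$
Then $\psi(\theta)$ is the push-forward of $\Tr_S(e)\cdot(\nu^*[Z]\cap[\xi_S])$, where $\Tr_S(e)$ is a locally constant function on $\nu^{-1}(Z)$.

We compute its value on $S_\alpha$ using $x,z,\eta$ and $\omega$ as above. The germ of $e$ at $z$ is a morphism $e_z\colon p_1^*\F_W\to p_2^*\F_W$ on $T_z^\circ$. The value sought is the trace of its stalk at $\eta$. The morphism $e_z$ commutes with transport along $\omega$, and it is the identity at the end point of $\omega$. Its stalk at $\eta$ is therefore the transport along $w_\alpha$, whose trace is $\Tr(\tau_\alpha\colon\F)$. Thus $\psi(\theta)=\sum_\alpha\Tr(\tau_\alpha\colon\F)\cdot c_\alpha$.

{\it The equality $u\varphi=\psi$.} By Lemma \ref{ext}, we may check it on $V\times V$. Regard $[\Gamma]$ as a morphism $\Lambda_\Gamma(d)[2d]\to\K_{V\times V}$. By (\ref{cyc}), we have $h^*[\Gamma]=[\xi_\sigma]$. The naturality of $\varepsilon$ gives a commutative diagram
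$$\begin{CD}
Rh_*h^*\G(d)[2d]@>{\Tr}>>Rh_*h^*\Lambda_\Gamma(d)[2d]@>{[\xi_\sigma]}>>Rh_*\K_{W\times W}\\
@V{\varepsilon}VV @V{\varepsilon}VV @VV{\varepsilon}V\\
\G(d)[2d]@>{\Tr}>>\Lambda_\Gamma(d)[2d]@>{[\Gamma]}>>\K_{V\times V}.
\end{CD}$$
The middle terms are supported on $\Gamma$. By adjunction, their morphisms to $\K_{V\times V}$ are the same as their morphisms to $\K_\Gamma$. Read in this way, the lower route is $u\varphi$ by (\ref{u}). The upper route is $\psi$, because $\nu_*\xi_S$ restricts to $\xi_\sigma$ on $W\times W$.
\qed

Passing to the limit, we obtain the same formula for every smooth $E$-sheaf $\F$ on $U$ on which $\pi_1(W)$ acts through a pro-$\ell$ group.

\begin{cor}\label{cor}
1. For $\sigma\neq1$, we have $C_\sigma(E)=-s_{V/U}(\sigma)$ in $H^0_{Y\setminus V}(Y,\K_Y)$.

2. For an $E$-sheaf $\F$ as above, we have $|G|\cdot C(j_!\F)=\sum_{\sigma\in G}\bar f_*C_\sigma(\F)$.
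\end{cor}

{\it Proof.}
1. Apply Proposition \ref{trace} to the constant sheaf and use (\ref{sum}).

2. The scheme $Z$ is also an admissible alteration of $X$, for the trivial covering of $U$. Since $f$ is \'etale and $V\times_UV=\coprod_\sigma\Gamma_\sigma$, the cycle $\sum_\sigma\xi_\sigma$ represents $(fg\times fg)^!\Delta_U$. Proposition \ref{trace} for this cycle expresses $[W:U]\cdot C(j_!\F)$ as the sum over $\sigma$ of the push-forwards of the expressions for $[W:V]\cdot C_\sigma(\F)$. We divide by $[W:V]$.
\qed

\section{Comparison with the Swan class}

\subsection{Reduction to elements of $p$-power order}

\begin{lm}\label{wild}
Let $V'\to U$ be a Galois covering dominating $V$, with group $G'$. There is an admissible alteration $Z$ of $Y$, with $g$ factoring through a map $g'\colon W\to V'$, that has the following property. If the order of $\sigma'\in G'$ is not a power of $p$, the closure of $(g'\times g')^{-1}(\Gamma_{\sigma'})$ in $T$ does not meet $Z$.
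\end{lm}

{\it Proof.}
Let ${\cal R}$ be the finite ${\cal O}_X$-algebra defining the normalization of $X$ in $V'$. For $\rho\in G'$ with $\rho\ne1$, let $J_\rho\subset{\cal R}$ be the ideal generated by the sections $\rho^*x-x$. These ideals are trivial over $U$ and are permuted by $G'$. So the blow-up $Y'$ of their product is an integral scheme containing $V'$, on which $G'$ acts and on which every $J_\rho$ becomes invertible. Take an admissible alteration that factors through the closure of $V'$ in $Y'\times_XY$. Let $r_1,r_2\colon T\to Y'$ be the maps induced by $p_1,p_2$.

Suppose that an irreducible component $\widetilde\Sigma$ of the closure in question, with its reduced structure, contains a geometric point $z$ of $Z$. Put $y=r_1(z)=r_2(z)$. We have $r_2=\sigma'r_1$ on $\widetilde\Sigma$. Hence $\sigma'$ fixes $y$, and it acts on the local ring of $Y'$ at $y$, trivially on the residue field.

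Choose a power $\rho\neq1$ of $\sigma'$ whose order $N$ is prime to $p$. At $y$, the invertible ideal generated by $J_\rho$ has a generator of the form $a=\rho^*x-x$. This ideal is stable under $\sigma'$, so $\sigma^{\prime*}a=ba$ for a unit $b$.

Near $z$, the pull-back of $a$ to $Z$ is invertible outside $D$. It is thus a unit times a monomial in local equations of the $D_i$. Consequently, $r_2^*a/r_1^*a$ is a unit on $T$ near $z$, with value $1$ at $z$. Its restriction to $\widetilde\Sigma$ is $r_1^*b$, so $b(y)=1$. By iteration, $(\rho^i)^*a=b_ia$ with $b_i(y)=1$ for every $i$. Therefore
$$0=\sum_{i=0}^{N-1}(\rho^i)^*(\rho^*x-x)=(b_0+\dots+b_{N-1})\,a.$$
The factor in parentheses has value $N\neq0$ at $y$. This forces $a=0$, a contradiction.
\qed

Let $\Pi$ be the quotient of $\pi_1(U)$ by the kernel of the map from $\pi_1(V)$ to its maximal pro-$\ell$ quotient. It is an extension of $G$ by a pro-$\ell$ group. Fix $\sigma\in G$, and make the choices of \S\ref{ssTr}. For a conjugacy class $\tau$ of $\Pi$, put
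$$\mu(\tau)=\frac1{[W:V]}\sum_{\tau_\alpha\mapsto\tau}c_\alpha$$
in $H^0(Y^\sigma,\K_{Y^\sigma})$, with coefficients in ${\mathbb Q}_\ell$. The function $\mu$ has finite support. For every $E$, and every smooth $E$-sheaf $\F$ defined by a representation of $\Pi$, Proposition \ref{trace} reads
\begin{equation}
C_\sigma(\F)=\sum_\tau\Tr(\tau\colon\F)\cdot\mu(\tau).
\label{mu}
\end{equation}

\begin{pr}\label{supp}
1. The function $\mu$ is independent of $Z$, of $\xi_\sigma$ and of the other choices.

2. If $\mu(\tau)\ne0$, then $\tau$ maps to the class of $\sigma$ in $G$, and its order is finite and a power of $p$.
\end{pr}

{\it Proof.}
1. Let $\mu'$ arise from other choices. The finitely many classes in the supports of $\mu$ and $\mu'$ remain distinct in some finite quotient $G'$ of $\Pi$. For $E$ large enough, the characters of $E$-representations of $G'$ span the class functions on $G'$. Since the left hand side of (\ref{mu}) involves no choice, $\mu=\mu'$.

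2. The first assertion follows from (L). Let $G'$ be any finite quotient of $\Pi$ dominating $G$, and let $V'$ be the corresponding covering. By 1, we may compute $\mu$ with the alteration of Lemma \ref{wild}. We may also take $\xi_\sigma=\sum_{\sigma'\mapsto\sigma}\xi_{\sigma'}$, where $\xi_{\sigma'}$ represents $(g'\times g')^!\Gamma_{\sigma'}$. Only the $\sigma'$ of $p$-power order then give rise to indices $\alpha$. By (L), the image of $\tau$ in $G'$ has $p$-power order.

In particular, the order $m$ of $\sigma$ is a power of $p$. The image of $\tau^m$ in every $G'$ has order both a power of $p$ and a power of $\ell$. Hence $\tau^m=1$.
\qed

\subsection{The formula of Abbes and Saito}

We can now prove the theorem. It is \cite{AS} Theorem 3.3.1, with the Kummer hypothesis removed from both assertions.

\begin{thm}\label{main}
Consider a diagram {\rm(\ref{XY})}. Let $\F$ be a smooth $E$-sheaf on $U$ such that $\overline\F$ is constant on $V$, and let $\overline M$ be the corresponding representation of $G$.

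1. For every $\sigma\neq1$ in $G$, we have
$$C(j_{V!}\F_V,\overline{\Gamma_\sigma},\sigma^*)=-s_{V/U}(\sigma)\cdot\Tr^{Br}(\sigma\colon\overline M)$$
in $H^0_{Y\setminus V}(Y,\K_Y)$. Both sides vanish unless the order of $\sigma$ is a power of $p$.

2. In $H^0(X,\K_X)$, we have
$$C(j_!\F)={\rm rank}\,\F\cdot C(j_!E)-{\rm Sw}^{\rm naive}\F.$$
\end{thm}

Every smooth $E$-sheaf on $U$ admits such a diagram, with $Y$ the normalization of $X$ in $V$. Assertion 2 therefore holds for all $\F$. Our connectedness conventions cause no loss: both sides of 2 are sums over the components of $U$, and both sides of 1 are sums over the components of $V$ stable under $\sigma$.

\medskip
{\it Proof.}
Write $\chi(\sigma)=\Tr^{Br}(\sigma\colon\overline M)$ and $r={\rm rank}\,\F=\chi(1)$. Since $\overline\F$ is constant on $V$, the group $\pi_1(V)$ acts on $\F$ through a pro-$\ell$ group. So (\ref{mu}) applies to $\F$.

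Let $\sigma\in G$ be arbitrary and suppose that $\mu(\tau)\neq0$. By Proposition \ref{supp}.2, the eigenvalues of $\tau$ on $\F$ are roots of unity of order prime to $\ell$, and they lift those of $\sigma$ on $\overline M$. Thus $\Tr(\tau\colon\F)=\chi(\sigma)$. Applying (\ref{mu}) to $\F$ and to $E$, we obtain
\begin{equation}
C_\sigma(\F)=\chi(\sigma)\cdot C_\sigma(E).
\label{red}
\end{equation}

1. The formula follows from (\ref{red}) and Corollary \ref{cor}.1. If $\sigma\notin G_{(p)}$, then $s_{V/U}(\sigma)=0$ by Lemma \ref{wild} with $V'=V$.

2. By Corollary \ref{cor} and (\ref{red}), we have
\begin{align*}
|G|\cdot\bigl(C(j_!\F)-r\,C(j_!E)\bigr)
&=\sum_{\sigma\ne1}(\chi(\sigma)-r)\,\bar f_*C_\sigma(E)\\
&=-\sum_{\sigma\ne1}(\chi(\sigma)-r)\,\bar f_*s_{V/U}(\sigma)\\
&=-\sum_{\sigma\in G}\chi(\sigma)\,\bar f_*s_{V/U}(\sigma).
\end{align*}
The last step uses the definition of $s_{V/U}(1)$. The terms with $\sigma\notin G_{(p)}$ vanish, so the result is $-|G|\cdot{\rm Sw}^{\rm naive}\F$.
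\qed

\end{document}
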